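\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\usn}{[u]_{\pa G}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Stability for the parallel surface problem]{The torsion problem with a level surface parallel to the boundary: a short proof of linear stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciraolo, Magnanini and Sakaguchi proved that a domain lies between two concentric spheres whose radii differ by at most a constant times the Lipschitz seminorm of its torsion function on a surface parallel to the boundary. We give a short, self-contained proof. The distance of a critical hyperplane from the barycenter of the torsion function is expressed as the integral of a non-negative superharmonic function in two more dimensions, and this integral is bounded by a mean value inequality. No regularity of the surface is needed, and the constant depends only on the dimension and on the ratio of the diameter of the surface to its distance from the boundary.
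\end{abstract}

\maketitle

\section{Introduction}

Let $G\subset\RR^N$ be a bounded domain, that is, a non-empty bounded connected open set. Write $B_r(x)$ for the open ball with center $x$ and radius $r$, and $B_r=B_r(0)$. For $R>0$ put
$$
\Om=G+B_R=\{x\in\RR^N:\dist(x,G)<R\},
$$
and let $u$ solve the \emph{torsion} problem
\begin{equation}\label{torsion}
-\Delta u=1\ \text{ in }\Om,\qquad u=0\ \text{ on }\pa\Om.
\end{equation}
When $\pa G$ is smooth enough, $u$ can be constant on $\pa G$ only if $G$ and $\Om$ are concentric balls. This was shown in \cite{MS1,MS2,Sh,CMS1} by the \emph{method of moving planes} of Aleksandrov \cite{Al} and Serrin \cite{Se}.

Ciraolo, Magnanini and Sakaguchi \cite[Theorem 1.1]{CMS2} made this statement quantitative in terms of the seminorm
$$
\usn=\sup_{x,y\in\pa G,\ x\ne y}\frac{|u(x)-u(y)|}{|x-y|}.
$$
They proved that, if $\pa G$ is of class $C^{2,\alpha}$ and $\usn\le\varepsilon$, then $\Om$ lies between concentric balls whose radii satisfy $r_e-r_i\le C\usn$. Their constants $\varepsilon$ and $C$ depend on $N$, $R$, $\diam G$ and the regularity of $\pa G$. The purpose of this note is to give a simpler proof, which also removes the regularity from both the hypotheses and the constants.

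\begin{theorem}\label{th:main}
Let $G$ be any bounded domain in $\RR^N$, let $\Om=G+B_R$, and let $u\in C^2(\Om)\cap C^0(\overline\Om)$ solve \eqref{torsion}. Set
\begin{equation}\label{constants}
J=\Big\lfloor 2\Big(1+\frac{4\diam G}{R}\Big)^{N}\Big\rfloor,\qquad C=2N\,4^{(N+2)J},\qquad \varepsilon=\frac{R}{2C}.
\end{equation}
If $\usn\le\varepsilon$, then there are radii $0<r_i\le r_e$ such that
$$
B_{r_i}(O)\subset\Om\subset B_{r_e}(O)\qquad\text{and}\qquad r_e-r_i\le C\,\usn,
$$
where $O=\int_\Om x\,u\,dx\big/\int_\Om u\,dx$ is the barycenter of $u$.
\end{theorem}

The proof in \cite{CMS2} builds on the work of Aftalion, Busca and Reichel \cite{ABR}. It first bounds the difference between $u$ and its reflection on one component of the critical cap, using the interior and boundary Harnack inequalities. A lower bound of Hopf type then shows that this component and its mirror image nearly fill $G$. Finally, a center is constructed from $N$ critical hyperplanes, and several results of \cite{ABR} compare it with the remaining ones. A step-by-step account is in \cite[Section 2]{CMV}, and we are not aware of a shorter published proof. For the fractional Laplacian, estimates of H\"older type are obtained by moving planes in \cite{CDPPV,DPTV}.

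Our argument runs as follows. Let $\{x_1=0\}$ be a critical hyperplane, with the cap on the side $x_1<0$. Extend $u$ by zero and let $w(x)=u(x)-u(-x_1,x')$. Instead of studying $w$ on the cap, we study it on the whole \emph{opposite} part of $\Om$, where it is non-negative and superharmonic. Its first moment there is exactly $\int_\Om u$ times the distance of $O$ from the hyperplane. Now $w/x_1$ can be read as a superharmonic function in $\RR^{N+2}$, on the $R$-neighborhood of a connected compact set, and the moment of $w$ becomes its integral. On such a neighborhood the integral is controlled by the value at any one point of the compact set, and at the point of contact this value is at most $2\usn$. So every critical hyperplane passes near $O$, and one more reflection gives the theorem. Boundary Harnack inequalities, Hopf's lemma, the choice of a component of the cap and the approximate symmetry of $G$ are all avoided.

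Several ingredients have earlier sources. The transfer of reflections from $G$ to $\Om$ is due to Magnanini and Sakaguchi \cite{MS2}, and bounding $w/x_1$ at the point of contact by $\usn$ is the starting point of \cite{CMS2}. The passage to $\RR^{N+2}$ is a classical device, related to Bochner's identity; Dipierro, Kwa\'snicki, Thompson and Valdinoci \cite{DKTV} use it to prove Harnack and weak Harnack inequalities for antisymmetric functions. Weighted integrals of $w$ appear in the nonlocal estimates of \cite{DPTV}, and centers of mass serve as approximate centers in \cite{CRV,ZZ}. The last reflection is the one used in \cite{ABR,CFMN}. Lemma \ref{lm:monotone} reduces to Kneser's inequality for volumes of parallel sets \cite{Kn} when the function is constant, and Lemma \ref{lm:harnack} is a result on global integrability of superharmonic functions in the tradition of \cite{Ar,Ai}. We prove everything we use, apart from textbook facts on superharmonic and Lipschitz functions. The semilinear extension in \cite[Section 4]{CMS2} is not considered here.

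Section \ref{sec:planes} sets up the moving planes for an arbitrary domain. Section \ref{sec:stability} contains the estimates and the proof of Theorem \ref{th:main}.

\section{Parallel surfaces and critical hyperplanes}\label{sec:planes}

Throughout, $G$, $\Om$ and $u$ are as in Theorem \ref{th:main}, except that $\usn$ need not be small. We extend $u$ by zero outside $\Om$. The extension is continuous and, by the maximum principle, non-negative.

For a unit vector $\om$ and $\la\in\RR$ we use the notation
$$
\begin{array}{ll}
\pi_\la=\{x:x\cdot\om=\la\} &\text{a hyperplane orthogonal to $\om$,}\\[2pt]
x^\la=x-2(x\cdot\om-\la)\,\om &\text{the mirror image of $x$ in $\pi_\la$,}\\[2pt]
F_\la(x)=x-2(x\cdot\om-\la)^+\,\om\quad &\text{the folding along $\pi_\la$.}
\end{array}
$$
The map $F_\la$ is $1$-Lipschitz. A \emph{chord} is an open segment $(p,q)\subset G$ with $p,q\in\pa G$ and $q-p$ a positive multiple of $\om$. Every point of $G$ lies on a chord. We define the \emph{critical position} by
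$$
m=m(\om)=\sup\Big\{\frac{p+q}{2}\cdot\om:\ (p,q)\text{ is a chord}\Big\}.
$$

\begin{lemma}\label{lm:fold}
If $\la\ge m$, then $F_\la(\overline G)\subset\overline G$ and $F_\la(\Om)\subset\Om$.
\end{lemma}

\begin{proof}
Let $x$ lie on the chord $(p,q)$. If $x\cdot\om\le\la$, then $F_\la(x)=x$. Otherwise $F_\la(x)=x^\la$ and
$$
p\cdot\om\le2\la-q\cdot\om<2\la-x\cdot\om=x^\la\cdot\om<x\cdot\om,
$$
so $x^\la$ lies on the same chord. Hence $F_\la(G)\subset G$. Being $1$-Lipschitz, $F_\la$ then does not increase the distance from $G$, and both inclusions follow.
\end{proof}

The next lemma covers at once the two usual critical cases, internal tangency and orthogonality. It is the only place where $\usn$ enters.

\begin{lemma}\label{lm:contact}
There is a point $p$ with $p\cdot\om\le m$ such that the closed segment $[p,p^m]$, possibly a single point, lies in $\overline G$ and
\begin{equation}\label{contact}
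\Big|\int_0^1\om\cdot\nabla u\big(p+t(p^m-p)\big)\,dt\Big|\le\usn.
\end{equation}
In particular, $\overline G$ meets $\pi_m$.
\end{lemma}

\begin{proof}
Take chords $(p_k,q_k)$ with $\frac12(p_k+q_k)\cdot\om\to m$. Along a subsequence, $p_k\to p$ and $q_k\to p^m$ for some $p$ with $p\cdot\om\le m$, and $[p,p^m]\subset\overline G$. The mean value of $\om\cdot\nabla u$ on $(p_k,q_k)$ is $(u(q_k)-u(p_k))/|q_k-p_k|$, whose modulus is at most $\usn$. Since $\nabla u$ is continuous on the compact set $\overline G\subset\Om$, we obtain \eqref{contact} in the limit.
\end{proof}

A \emph{chain of $k$ steps} in a set is a sequence $y_0,\dots,y_k$ of its points with $|y_{i+1}-y_i|\le R/2$. Any two points of $\overline G$ are joined by a chain in $\overline G$, because $\overline G$ is connected. If the chain has as few steps as possible, the balls $B_{R/4}(y_{2i})$ are disjoint. They lie in a ball of radius $\diam G+R/4$, so there are at most $(1+4\diam G/R)^N$ of them. Thus, with $J$ as in \eqref{constants},
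\begin{equation}\label{chain}
\text{any two points of $\overline G$ are joined in $\overline G$ by a chain of at most $J$ steps.}
\end{equation}

\section{Stability estimates for the torsion problem}\label{sec:stability}

We begin with two lemmas in $\RR^n$, to be applied with $n=N+2$. In both, $K\subset\RR^n$ is a non-empty compact set and $V$ is a continuous, non-negative, superharmonic function on $K+B_R$.

\begin{lemma}\label{lm:monotone}
The function $r\mapsto r^{-n}\int_{K+B_r}V$ is non-increasing on $(0,R]$.
\end{lemma}

\begin{proof}
By monotone convergence it suffices to compare radii $0<s<r<R$. Let $d=\dist(\cdot,K)$. By mollification, we may assume that $V$ is smooth in a neighborhood of $\{d\le r\}$.

Recall that $|\nabla d|=1$ almost everywhere outside $K$; in particular, the sets $\{d=s\}$ and $\{d=r\}$ are null. Moreover, $d(x)^2-|x|^2=\min_{y\in K}(|y|^2-2x\cdot y)$ is concave, so $\Delta(d^2/2)\le n$ in the sense of distributions. This means that
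\begin{equation}\label{concave}
-\int d\,\nabla d\cdot\nabla\varphi\le n\int\varphi
\end{equation}
for every Lipschitz function $\varphi\ge0$ with compact support. Put
$$
\chi(t)=\big(\max(s,t)^{-n}-r^{-n}\big)^+,\qquad \psi(x)=\int_{d(x)}^\infty t\,\chi(t)\,dt.
$$
Both $\psi$ and $\varphi=V\chi(d)$ are non-negative, Lipschitz and supported in $\{d\le r\}$. Testing $-\Delta V\ge0$ with $\psi$ and then using \eqref{concave}, we get
\begin{align*}
0\le\int\nabla V\cdot\nabla\psi&=-\int\chi(d)\,d\,\nabla d\cdot\nabla V
=-\int d\,\nabla d\cdot\nabla\varphi+\int V\,d\,\chi'(d)\\
&\le\int V\,\big[n\chi(d)+d\,\chi'(d)\big]
=\frac{n}{s^{n}}\int_{\{d<s\}}V-\frac{n}{r^{n}}\int_{\{d<r\}}V.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lm:harnack}
Let $z\in K$, and suppose that every point of $K$ is joined to $z$ by a chain in $K$ of at most $k$ steps. Then
$$
\int_{K+B_R}V\le 2^{nk}\,|B_R|\,V(z).
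$$
\end{lemma}

\begin{proof}
Define compact sets by $K_0=\{z\}$ and $K_{j+1}=\{y\in K:\dist(y,K_j)\le R/2\}$. Then $K_k=K$ and $K_{j+1}+B_{R/2}\subset K_j+B_R$. Lemma \ref{lm:monotone}, applied to $K_{j+1}$, gives
$$
\int_{K_{j+1}+B_R}V\le2^n\int_{K_{j+1}+B_{R/2}}V\le2^n\int_{K_j+B_R}V.
$$
Iterate, and use the mean value inequality $\int_{B_R(z)}V\le|B_R|\,V(z)$.
\end{proof}

We can now locate the critical hyperplanes.

\begin{theorem}\label{th:plane}
With $C$ and $O$ as in Theorem \ref{th:main}, every unit vector $\om$ satisfies
$$
m(\om)-O\cdot\om\le\tfrac12\,C\,\usn.
$$
\end{theorem}

\begin{proof}
Choose Cartesian coordinates $x=(x_1,x')$ with $x_1=m-x\cdot\om$. Then $x^m=(-x_1,x')$ and $F_m(x)=(|x_1|,x')$, and the first coordinate of $O$ is $O_1=m-O\cdot\om$. Set
$$
w(x)=u(x)-u(x^m),\qquad x\in\RR^N.
$$

(i) \emph{The function $w$ is non-negative for $x_1>0$.} By Lemma \ref{lm:fold}, the open set $A=\{x:x_1>0,\ x^m\in\Om\}$ is contained in $\Om$, so $w$ is harmonic in $A$. At a point of $\pa A$, either $x_1=0$ and $w=0$, or $x^m\in\pa\Om$ and $w=u\ge0$. Hence $w\ge0$ in $A$ by the maximum principle. On the rest of the half-space $w=u\ge0$. Note also that $w=0$ on $\{x_1>0\}\setminus\Om$.

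(ii) \emph{Two more dimensions.} Write the points of $\RR^{N+2}$ as $(\xi,x')$ with $\xi\in\RR^3$. Let $P(\xi,x')=(|\xi|,x')$ and
$$
K=P^{-1}(\overline G),\qquad U=P^{-1}(\Om).
$$
For a unit vector $\theta\in\RR^3$ let $L_\theta(x)=(|x_1|\theta,x')$. The maps $P$ and $L_\theta$ are $1$-Lipschitz, and $P\circ L_\theta=F_m$. By Lemma \ref{lm:fold},
$$
K=\bigcup_\theta L_\theta(\overline G),\qquad U=\bigcup_\theta L_\theta(\Om).
$$
Since $\Om=\overline G+B_R$, the Lipschitz bound for $L_\theta$ gives $U\subset K+B_R$, and that for $P$ gives the opposite inclusion. So $U=K+B_R$, with $K$ compact. As $\overline G$ meets $\{x_1=0\}$, all the sets $L_\theta(\overline G)$ have a point in common. By \eqref{chain}, any two points of $K$ are therefore joined by a chain in $K$ of at most $2J$ steps.

(iii) \emph{A superharmonic function.} Define $V\ge0$ on $U$ by
$$
V(\xi,x')=\frac{w(|\xi|,x')}{|\xi|}\quad\text{if }\xi\ne0,\qquad V(0,x')=\pa_1w(0,x').
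$$
For $\xi\ne0$ and $g$ of class $C^2$, the formula for the radial Laplacian in $\RR^3$ reads
\begin{equation}\label{lift}
\Delta\,\frac{g(|\xi|,x')}{|\xi|}=\frac{(\Delta g)(|\xi|,x')}{|\xi|}.
\end{equation}
Let $X=(\xi,x')\in U$ and $x=P(X)\in\Om$.

If $x^m\in\Om$, then $w$ is harmonic near $x$, and $V$ is harmonic near $X$. For $\xi\ne0$ this is \eqref{lift}. For $\xi=0$, observe that $w$ is analytic near $x$ and odd in $x_1$, so $w/x_1$ is an analytic function of $(x_1^2,x')$. Thus $V$ is smooth near $X$, and $\Delta V=0$ there by \eqref{lift} and continuity.

If $x^m\notin\Om$, then $\xi\ne0$. Near $X$ the function $V$ is continuous and is at most $u(|\xi|,x')/|\xi|$, with equality at $X$. The latter function is superharmonic by \eqref{lift}. Hence the mean of $V$ over each small ball centered at $X$ is at most $V(X)$.

So $V$ is continuous and satisfies the local mean value inequality at every point of $U$. It is therefore superharmonic in $U$.

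(iv) \emph{Conclusion.} Let $p$ be the point of Lemma \ref{lm:contact} and let $z=L_\theta(p)\in K$, for any $\theta$. Whether $p_1>0$ or $p_1=0$, we have by \eqref{contact}
$$
V(z)=\int_{-1}^1\pa_1u(tp_1,p')\,dt\le2\,\usn.
$$
Polar coordinates in $\xi$ and the last remark in (i) give
$$
\int_UV=4\pi\int_{\{x_1>0\}}x_1\,w\,dx=4\pi\int_{\RR^N}x_1\,u\,dx=4\pi\,O_1\int_\Om u\,dx.
$$
Finally, $\Om$ contains a ball $B_R(x_0)$, on which $u\ge(R^2-|x-x_0|^2)/(2N)$ by comparison. Slicing the ball of radius $R$ in $\RR^{N+2}$ into discs, we see that its volume is
$$
\pi\int_{B_R(x_0)}\big(R^2-|x-x_0|^2\big)\,dx\le2\pi N\int_\Om u\,dx.
$$
Lemma \ref{lm:harnack}, with $n=N+2$ and $k=2J$, now yields
$$
4\pi\,O_1\int_\Om u\,dx\le4^{(N+2)J}\cdot2\pi N\int_\Om u\,dx\cdot2\,\usn,
$$
that is, $O_1\le N\,4^{(N+2)J}\usn=\frac12\,C\,\usn$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Place the origin at $O$ and set
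$$
r_e=\max_{x\in\overline\Om}|x|,\qquad r_i=r_e-C\,\usn.
$$
Then $\Om\subset B_{r_e}$, because $\Om$ is open. Since $\Om$ contains a ball of radius $R$, we have $r_e\ge R$, and so $r_i\ge R/2$.

Let $|y|<r_i$, and choose $x\in\Om$ with $|x|>|y|+C\,\usn$. Put $\om=(x-y)/|x-y|$ and $\la=\frac12(x+y)\cdot\om$, so that $y=F_\la(x)$. By Theorem \ref{th:plane},
$$
\la=\frac{|x|^2-|y|^2}{2\,|x-y|}\ge\frac{|x|-|y|}{2}>\frac12\,C\,\usn\ge m(\om).
$$
Lemma \ref{lm:fold} gives $y\in\Om$. Hence $B_{r_i}\subset\Om$.
\end{proof}

\begin{remark}
The smallness of $\usn$ served only to make $r_i$ positive. If $u$ is constant on $\pa G$, we obtain $\Om=B_{r_e}(O)$ and $u=(r_e^2-|x-O|^2)/(2N)$. Then $\pa G$ lies on a sphere centered at $O$, and $G$ is a ball. Thus the symmetry theorem also holds for every bounded domain $G$.
\end{remark}

\begin{remark}
For fixed $G$, the constant in \eqref{constants} is $O(a^{R^{-N}})$ for some $a>1$ as $R\to0^+$, as in \cite{CMS2}, and it stays bounded as $R\to\infty$. In the proof, $J$ can be replaced by any integer for which \eqref{chain} holds; for convex $G$ one may take $J=\lceil2\diam G/R\rceil$.
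\end{remark}

\begin{thebibliography}{CDPPV}

\bibitem[ABR]{ABR} A. Aftalion, J. Busca, W. Reichel, \emph{Approximate radial symmetry for overdetermined boundary value problems}, Adv. Differential Equations 4 (1999), 907--932.

\bibitem[Ai]{Ai} H. Aikawa, \emph{Integrability of superharmonic functions and subharmonic functions}, Proc. Amer. Math. Soc. 120 (1994), 109--117.

\bibitem[Al]{Al} A. D. Aleksandrov, \emph{Uniqueness theorems for surfaces in the large. V}, Vestnik Leningrad. Univ. 13 (1958), no. 19, 5--8.

\bibitem[Ar]{Ar} D. H. Armitage, \emph{On the global integrability of superharmonic functions in balls}, J. London Math. Soc. (2) 4 (1971), 365--373.

\bibitem[CDPPV]{CDPPV} G. Ciraolo, S. Dipierro, G. Poggesi, L. Pollastro, E. Valdinoci, \emph{Symmetry and quantitative stability for the parallel surface fractional torsion problem}, arXiv:2110.03286.

\bibitem[CFMN]{CFMN} G. Ciraolo, A. Figalli, F. Maggi, M. Novaga, \emph{Rigidity and sharp stability estimates for hypersurfaces with constant and almost-constant nonlocal mean curvature}, J. Reine Angew. Math. 741 (2018), 275--294.

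\bibitem[CMS1]{CMS1} G. Ciraolo, R. Magnanini, S. Sakaguchi, \emph{Symmetry of minimizers with a level surface parallel to the boundary}, J. Eur. Math. Soc. 17 (2015), 2789--2804.

\bibitem[CMS2]{CMS2} G. Ciraolo, R. Magnanini, S. Sakaguchi, \emph{Solutions of elliptic equations with a level surface parallel to the boundary: stability of the radial configuration}, J. Anal. Math. 128 (2016), 337--353; arXiv:1307.1257.

\bibitem[CMV]{CMV} G. Ciraolo, R. Magnanini, V. Vespri, \emph{Symmetry and linear stability in Serrin's overdetermined problem via the stability of the parallel surface problem}, arXiv:1501.07531.

\bibitem[CRV]{CRV} G. Ciraolo, A. Roncoroni, L. Vezzoni, \emph{Quantitative stability for hypersurfaces with almost constant curvature in space forms}, arXiv:1812.00775.

\bibitem[DKTV]{DKTV} S. Dipierro, M. Kwa\'snicki, J. Thompson, E. Valdinoci, \emph{The nonlocal Harnack inequality for antisymmetric functions: an approach via Bochner's relation and harmonic analysis}, arXiv:2411.11272.

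\bibitem[DPTV]{DPTV} S. Dipierro, G. Poggesi, J. Thompson, E. Valdinoci, \emph{Quantitative stability for overdetermined nonlocal problems with parallel surfaces and investigation of the stability exponents}, arXiv:2308.11203.

\bibitem[Kn]{Kn} M. Kneser, \emph{\"Uber den Rand von Parallelk\"orpern}, Math. Nachr. 5 (1951), 241--251.

\bibitem[MS1]{MS1} R. Magnanini, S. Sakaguchi, \emph{Nonlinear diffusion with a bounded stationary level surface}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010), 937--952.

\bibitem[MS2]{MS2} R. Magnanini, S. Sakaguchi, \emph{Matzoh ball soup revisited: the boundary regularity issue}, Math. Methods Appl. Sci. 36 (2013), 2023--2032.

\bibitem[Se]{Se} J. Serrin, \emph{A symmetry problem in potential theory}, Arch. Rational Mech. Anal. 43 (1971), 304--318.

\bibitem[Sh]{Sh} H. Shahgholian, \emph{Diversifications of Serrin's and related symmetry problems}, Complex Var. Elliptic Equ. 57 (2012), 653--665.

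\bibitem[ZZ]{ZZ} Y. Zhang, W. Zou, \emph{Stability of Serrin-type overdetermined problems for the $p$-Laplacian and related operators}, arXiv:2610.27953.

\end{thebibliography}

\end{document}
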